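\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp derivative estimates for degenerate elliptic equations]{Sharp derivative estimates for degenerate elliptic equations without non-degeneracy along the normal}
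\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We estimate the first and second derivatives of the probabilistic solution of the Dirichlet problem for a linear degenerate elliptic equation with variable coefficients and $C^{0,1}$ or $C^{1,1}$ data. W.~Zhou obtained such estimates under an interior condition and non-degeneracy along the normal to the boundary. We remove the second assumption. We also replace his weights by smaller ones, which are sharp at characteristic points, at non-characteristic points, and in the whole transition between them. An example shows that for Bellman equations the second assumption cannot be removed.
\end{abstract}

\maketitle

\section{Introduction and Background}

The subject of this article is the problem
\begin{equation}\label{pde}
\left\{\begin{array}{rcll}
Lu-cu+f&=&0&\text{in }D,\\
u&=&g&\text{on }\partial D,
\end{array}\right.
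\end{equation}
where $Lu=a^{ij}u_{x^ix^j}+b^iu_{x^i}$, the matrix $a=\frac12\sigma\sigma^*$ may degenerate, and $c\ge0$. The bounded domain $D$ has a defining function $\psi$ with $L\psi\le-1$. Let $x_t$ solve $dx_t=\sigma(x_t)dw_t+b(x_t)dt$, $x_0=x$, and let $\tau$ be its exit time from $D$. The probabilistic solution of \eqref{pde} is
\begin{equation}\label{prob}
u(x)=E\Big[g(x_\tau)e^{-\int_0^\tau c(x_r)dr}+\int_0^\tau f(x_t)e^{-\int_0^tc(x_r)dr}dt\Big].
\end{equation}
We ask whether $C^{0,1}$ or $C^{1,1}$ data give the same smoothness inside $D$, and how fast the derivatives of $u$ can grow near $\partial D$.

For the classical theory of degenerate equations see Kohn--Nirenberg \cite{KN} and Oleinik--Radkevich \cite{OR}. Krylov introduced quasiderivatives in \cite{K88}. He used them to bound second derivatives up to the boundary for $C^4$ boundary data \cite{K89}, and to obtain interior first derivative estimates under various structural conditions \cite{K92,K04b}, in particular for constant $\sigma$ and $b$ \cite{K04a}.

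The closest earlier result is Theorem 3.1 of Zhou \cite{Z1}. It assumes an interior condition on the coefficients, and also that $a$ does not degenerate along the normal at any point of $\partial D$. For $C^{0,1}$ and $C^{1,1}$ data respectively, it gives
\begin{equation}\label{zhou}
|u_{(\xi)}|\le N\Big(|\xi|+\frac{|\psi_{(\xi)}|}{\psi^{1/2}}\Big),\qquad
|u_{(\xi)(\xi)}|\le N\Big(|\xi|^2+\frac{\psi_{(\xi)}^2}{\psi}\Big).
\end{equation}
Whether these bounds are sharp is left open in \cite[Remark 3.1]{Z1}. The extensions to Bellman equations \cite{Z2} and to semilinear systems \cite{DTW} keep the non-degeneracy along the normal. It is dropped in \cite{Z3}, for Bellman equations with constant coefficients that are invariant under orthogonal transformations.

We prove \eqref{zhou} for general variable coefficients with no non-degeneracy along the normal. More precisely, put
\begin{equation}\label{weights}
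s=\big(\psi+2(a\psi_x,\psi_x)\big)^{1/2},\qquad \ell=1+\log(s^2/\psi).
\end{equation}
We show that the normal derivative is at most $N\ell/s$ for $C^{0,1}$ data. For $C^{1,1}$ data, the mixed second derivatives are at most $N\ell/s$ and the second normal derivative is at most $N\ell/s^2$. All three bounds are attained. Under the hypotheses of \cite{Z1} the growth is therefore only logarithmic, so that \eqref{zhou} is not sharp there.

Our method is to treat $y=\psi(x_t)$ as an independent variable. Extra variables were used in \cite{K89} to get rid of the boundary. Here they lead to a problem in a half-space whose coefficients do not depend on $y$. Near a characteristic point there are then two possibilities. If $\partial_y$ is generated by the drift and the commutators of the diffusion fields, it is controlled locally, by an argument of Bernstein type familiar for subelliptic operators (see, e.g., \cite{BG}). If not, the blow-up is a Wiener process in a domain bounded by a quadric, and it seldom comes near the vertex. For the tangential derivatives every dyadic scale contributes a term of the same size, and we exhibit a cancellation between these terms by solving an auxiliary Dirichlet problem. This step uses linearity, and the theorem is in fact false for Bellman equations. The proof uses compactness, so our constants are not explicit.

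Section 2 contains the estimates in the half-space. In Section 3 we state the main result, Theorem \ref{main}, give the examples, and prove the theorem.

We end this section with the notation. Repeated indices are summed. We write $u_{(\xi)}=u_{x^i}\xi^i$, $u_{(\xi)(\eta)}=u_{x^ix^j}\xi^i\eta^j$ and $\|\sigma\|^2=\tr\sigma\sigma^*$. The array of all derivatives of order $i$ is $\nabla^iu$. The norms in $C^i(\bar D)$ and $C^{i,1}(\bar D)$ are $|\cdot|_{i,D}$ and $|\cdot|_{i,1,D}$, and the set is omitted when it is the whole domain of the function. The class $C_b^\infty$ consists of the functions that are bounded together with all derivatives. Constants $N$ may change from line to line, a subscript indicates an additional dependence, and $A\asymp B$ means $A/N\le B\le NA$.

\section{Definition and Estimates of the Lifted Problem}

Let $\HH=\{z=(x,y):x\in\Rd,\ y>0\}$. In this section $\sigma$, $h$, $b$, $\beta$ are $C_b^\infty$ functions of $x$ alone, with values in $\R^{d\times n}$, $\R^n$, $\Rd$, $\R$. Their $C^2$ norms are at most $K$, and
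\[\beta\le-1.\]
Let $\A$ be the generator of the process $z_t=(x_t,y_t)$ given by
\begin{equation}\label{lift}
dx_t=\sigma(x_t)dw_t+b(x_t)dt,\qquad dy_t=h(x_t)\cdot dw_t+\beta(x_t)dt.
\end{equation}
We assume that $\A$ is uniformly elliptic. This serves only to ensure, by Schauder's theory, that bounded solutions with $C_b^\infty$ data belong to $C_b^\infty$. The constants $N$ of this section depend only on $K,d,n$. Put
\[s=(y+|h|^2)^{1/2},\qquad q=|h|^2/y,\qquad \rho=y/s\le\sqrt y,\qquad \ell=1+\log(1+q).\]
Fix $m\in\{1,2\}$. For a function $v$ and $0\le j\le m$, let $V_j$ be the array of the derivatives $\partial_x^{m-j}\partial_y^jv$. For $j>m$ let $V_j=0$.

\begin{theorem}\label{half}
There exist $\lambda_0\in(0,1)$ and a nonnegative $k\in C_b^\infty(\R)$ vanishing on $(-\infty,\lambda_0]$, both depending only on $K,d,n,m$, with the following property. Let $c_0,F,g\in C_b^\infty(\Rd)$, $c_0\ge0$, $|c_0|_2\le K$, and let $v$ be the bounded solution of
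\begin{equation}\label{halfeq}
\A v-(c_0(x)+k(y))v+F(x)=0\ \text{ in }\HH,\qquad v(x,0)=g(x).
\end{equation}
Then, for $1\le j\le m$,
\begin{equation}\label{halfa}
|v|_{m-1}+|V_0|\le N(|F|_m+|g|_m),\qquad |V_j|\le N(1+\ell s^{-j})(|F|_m+|g|_m).
\end{equation}
Moreover, for $0<\lambda\le\lambda_0$,
\begin{equation}\label{halfb}
|v|_{m-1}+\sup_{\lambda/2\le y\le2\lambda}|\nabla^mv|\le N\sqrt\lambda\,|F|_m+N_\lambda(|F|_0+|g|_m).
\end{equation}
\end{theorem}

The proof needs some preparation. Let $X_k=\sigma^{ik}\partial_{x^i}+h^k\partial_y$ and $XW=(X_1W,\dots,X_nW)$. Then $\A(WW')=W\A W'+W'\A W+XW\cdot XW'$. The derivative $\partial_y$ commutes with $\A$ and $X$, while
\begin{equation}\label{comm}
\A W_{x^i}=(\A W)_{x^i}-h_{x^i}\cdot XW_y-\sigma^{lk}_{x^i}X_kW_{x^l}-b^l_{x^i}W_{x^l}-\beta_{x^i}W_y.
\end{equation}
For a nonnegative $c=c(z)\in C_b^\infty$ put $\A_c=\A-c$. By \eqref{comm} and Young's inequality there is $C=C(K,d,n)\ge1$ such that, if $\A_cW=-F$ and $i=1,2$, then
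\begin{equation}\label{bern}
\begin{split}
\A|\nabla^iW|^2\ge{}&\tfrac12|X\nabla^iW|^2+(2c-C)|\nabla^iW|^2\\
&-|\nabla^iF|^2-(1+|c|_2)^2|W|_{i-1}^2.
\end{split}
\end{equation}
Let $\tau$ be the time at which $y_t$ first vanishes, and let $\G F(z)=E_z\int_0^\tau F(z_t)dt$. Since $\A y\le-1$, we have $\G1\le y$, and $y_t$ reaches a level $\lambda$ before $\tau$ with probability at most $y/\lambda$. For $W\in C_b^\infty$ and any stopping time $\gamma\le\tau$, It\^o's formula gives
\begin{equation}\label{ito}
|W(z)|\le E|W(z_\gamma)|+E\int_0^\gamma|\A_cW|(z_t)dt.
\end{equation}
Finally, introduce
\[S^{kl}=X_lh^k,\qquad \kappa=\|S-S^*\|+|2\beta-\tr S|,\qquad \cE(t)=\{q+\|S\|^2\ge t/n\}.\]
The functions $S$ and $\kappa$ are bounded and Lipschitz with constant $N$.

\begin{lemma}\label{green}
We have $\G(1/\rho)\le8\sqrt y$. There is a function $\B_1=\B_1(q)\asymp(1+q)^{-1/2}$ such that
\[\A(\B_1+Ny)\le-N^{-1}I_{\cE(1/8)}\,sy^{-3/2}\quad\text{in }\HH.\]
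In particular, $\G(I_{\cE(1/8)}\,sy^{-3/2})\le N(1+q)^{-1/2}$ for $y\le1$.
\end{lemma}

\begin{proof}
The first claim follows from $\A\sqrt y\le-\frac18s^2y^{-3/2}\le-1/(8\rho)$. For the second, let $e=h/|h|$ and $t=2(Se,e)-q$. A computation gives
\[y\A q=\|S\|^2+2h\cdot\A h+q(|\beta|-t),\qquad y|Xq|^2=q|2S^*e-qe|^2.\]
Here $qt^2\le y|Xq|^2\le q(q+N)^2$ and $2|h\cdot\A h|\le q/4+Ny$. Since $1-t+t^2\ge3/4$, we obtain, for a suitable $q_0=q_0(K,d,n)\ge1$,
\begin{align*}
y(\A q+|Xq|^2)&\ge\|S\|^2+q/2-Ny&&\text{everywhere},\\
y\big(\A q-\tfrac3{4q}|Xq|^2\big)&\ge q^2/8-Ny&&\text{where }q\ge q_0.
\end{align*}
Take a smooth function $\omega(q)$ that equals $1$ on $[0,q_0]$, is at least $-3/(4q)$ on $[q_0,2q_0]$, and equals $-3/(4q)$ afterwards. Define $\B_1$ by $\B_1'(q)=-\exp(2\int_0^q\omega)$ and $\B_1(\infty)=0$. Then $-\B_1'\asymp(1+q)^{-3/2}$ and
\[\A\B_1=\B_1'(\A q+\omega|Xq|^2)\le N-\frac{\|S\|^2+q+q^2}{Ny(1+q)^{3/2}}.\]
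On $\cE(1/8)$ the last fraction is at least $(1+q)^{1/2}/(Ny)=sy^{-3/2}/N$. The final claim follows because $y\le N(1+q)^{-1/2}$ for $y\le1$.
\end{proof}

We measure functions locally along the paths of the process. Let
\[\Pi(z)=\{z':|x'-x|<\theta\rho(z),\ |y'-y|<\theta y\}.\]
We fix $\theta=\theta(K,d,n)\le1/4$ so small that two things hold when $y\le2$. Each of $y,s,\rho,1+q$ varies by at most a factor of $2$ in $\Pi(z)$, and $\Pi(z)\subset\cE(1/8)$ whenever $\Pi(z)$ meets $\cE(1/2)$. This is possible because $h$ and $S$ are Lipschitz. Let $\gamma(z)$ be the minimum of $\rho^2(z)$ and the exit time from $\Pi(z)$, and set
\[[F](z)=\Big(\rho^{-2}(z)E_z\int_0^{\gamma(z)}|F(z_t)|^2dt\Big)^{1/2},\qquad |F|_\Pi(z)=\sup_{\Pi(z)}|F|.\]
Clearly $[F]\le|F|_\Pi$.

\begin{lemma}\label{local}
For any $c\ge0$ and smooth $W$ we have, at points with $y\le2$,
\begin{gather}
\rho^2[XW]^2\le|W|_\Pi^2+2\rho^2|W|_\Pi[\A_cW],\label{cacc}\\
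|W|^2\le N[W]\big([W]+\rho^2[\A_cW]\big).\label{mean}
\end{gather}
If $F$ vanishes for $y\ge1$, then for $y\le1$
\begin{equation}\label{sum}
\G|F|\le
\begin{cases}
Ny&\text{if }[F]\le1,\\
N\sqrt y&\text{if }[F]\le1/\rho,\\
N(1+q)^{-1/2}&\text{if }[F]\le sy^{-3/2}\text{ and }F=0\text{ off }\cE(1/2),
\end{cases}
\end{equation}
where the bounds on $[F]$ are assumed at all points with $y\le2$.
\end{lemma}

\begin{proof}
Since $\A W^2\ge|XW|^2+2W\A_cW$, It\^o's formula gives \eqref{cacc}. Take a cut-off function $\zeta(t,z')\in[0,1]$ with $\zeta(0,z)=1$ that vanishes for $t=\rho^2$ and for $z'\notin\Pi(z)$. We can arrange that $|X\zeta|^2+|(\partial_t+\A)\zeta|\le N\rho^{-2}$. Then
\[(\partial_t+\A)(\zeta^2W^2)\ge-N\rho^{-2}W^2-2|W||\A_cW|,\]
which gives \eqref{mean}. The case $W=1$, $c=0$ shows that $E\gamma(z)\ge\rho^2/N$.

In the three cases of \eqref{sum}, let $\Lambda$ be $1$, $1/\rho$ and $I_{\cE(1/8)}sy^{-3/2}$ respectively. By the choice of $\theta$,
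\[E_z\int_0^{\gamma(z)}|F|dt\le\rho^2[F]\le N\rho^2\inf_{\Pi(z)}\Lambda\le NE_z\int_0^{\gamma(z)}\Lambda\,dt\]
for $y\le2$, and the left side vanishes for $y>2$. The iterates of the stopping time $\gamma$ increase to $\tau$, because paths are continuous. By the strong Markov property $\G|F|\le N\G\Lambda$, and Lemma \ref{green} applies.
\end{proof}

\begin{definition}
Let $c\ge0$, and let $v\in C_b^\infty(\bar\HH)$ satisfy $\A_cv=0$, $v(\cdot,0)=g$. Put
\[\Gamma=\sum_{j=0}^m(y\wedge1)^{j/2}|V_j|,\qquad \delta=(1+|c|_2)^2(|g|_m+|v|_{m-1}).\]
We call $v$ a \emph{normalized solution} if $\Gamma\le1$ in $\HH$ and $\delta\le1$.
\end{definition}

It is important that the constants in the following lemmas do not depend on $c$. We write $\phi$ for any $x$-derivative of $v$ of order $m-1$. To each component of $V_0$ we attach a function $G$:
\begin{align*}
G&=h_{x^i}\cdot Xv&&\text{for }v_{x^i},\\
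G&=h_{x^i}\cdot Xv_{x^j}+h_{x^j}\cdot Xv_{x^i}+(h_{x^i}\cdot h_{x^j})v_y&&\text{for }v_{x^ix^j}.
\end{align*}

\begin{lemma}\label{first}
For a normalized solution and $y\le2$,
\begin{gather}
[XV_j]\le N\rho^{-1}y^{-j/2},\qquad[\A_cV_j]\le N\rho^{-1}y^{-(j+1)/2},\label{sq}\\
\A_cV_0=-G_y+\cR,\qquad[\cR]+[G_x]\le N/\rho,\label{flux}\\
(1+|c|_2)\,\G|X\nabla^{m-1}v|+\osc_{\Pi(z)}\phi\le N\delta\sqrt y.\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating the equation with the help of \eqref{comm}, we find
\begin{equation}\label{system}
\begin{gathered}
|\A_cV_m|\le N\delta,\qquad|\A\phi|\le N(|X\nabla^{m-1}v|+\delta),\\
|\A_cV_j|\le N(|XV_j|+|XV_{j+1}|+|V_j|+|V_{j+1}|+|V_{j+2}|+\delta).
\end{gathered}
\end{equation}
Now \eqref{sq} follows from \eqref{cacc} and $\rho\le\sqrt y$, successively for $j=m,\dots,0$.

If $m=2$, the equation $\A_cv=0$ itself gives
\begin{equation}\label{yy}
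|h|^2|V_2|\le N(|h||V_1|+1).
\end{equation}
Use this where $|h|^2\ge y$, and use $\Gamma\le1$ elsewhere. We get $|h||V_2|\le Ny^{-1/2}$ for $y\le4$. Hence, for both values of $m$,
\begin{equation}\label{Xcrude}
|X\nabla^{m-1}v|+|\A\phi|\le Ny^{-1/2}\qquad(y\le4).
\end{equation}
The terms collected in $-G_y$ are exactly those in $\A_cV_0$ that contain $XV_1$ or $h_{x^i}\cdot h_{x^j}V_2$. Thus
\[|\cR|+|G_x|\le N(|XV_0|+|V_0|+|V_1|+|X\nabla^{m-1}v|+\delta),\]
and \eqref{flux} follows.

For $y\le4$ we have $\G|X\nabla^{m-1}v|^2\le N(1+|c|_2)^2|v|_{m-1}^2$. This comes from $\A v^2\ge|Xv|^2$ if $m=1$, and from \eqref{bern} with $i=1$ if $m=2$. The Cauchy--Schwarz inequality and $\G1\le y$ bound the first term of \eqref{osc}. Also $E|x_\tau-x|\le N\sqrt y$, so that
\[|\phi(z)-\phi(x,0)|\le\delta E|x_\tau-x|+\G|\A\phi|\le N\delta\sqrt y.\]
Since $\phi(\cdot,0)$ has Lipschitz constant at most $\delta$, this proves \eqref{osc}.
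\end{proof}

The next lemma treats the region where $q$ is large. It is the source of the logarithm.

\begin{lemma}\label{layer}
For a normalized solution, $y\le1$ and $1\le j\le m$,
\[|V_0|\le N\big(\delta+(1+q)^{-1/2}\big),\qquad|V_j|\le N\ell s^{-j}.\]
\end{lemma}

\begin{proof}
Apply \eqref{ito} to $V_0$, with $\gamma$ the exit time from $\{q>1,\ 0<y<1\}$. On $y=0$ we have $|V_0|\le\delta$. The supersolution $\B_1+Ny$ shows that $P(y_\gamma>0)\le N(1+q)^{-1/2}$. The integral term has the same bound, by \eqref{sq} and the third case of \eqref{sum}. This proves the first inequality.

The second follows from $\Gamma\le1$ when $q$ is bounded. So let $q(z_0)$ be large, and put $\eta=|h(x_0)|$. Choose $\ve=\ve(K,d,n)\le1/3$ so that $\eta/2\le|h|\le2\eta$ and $y\le1$ in
\[\mathcal O=\{|x-x_0|<\ve\eta,\ 0<y<\ve\eta^2\}.\]
Let $r=(|x-x_0|^2+y^2/\eta^2)^{1/2}$. In $\mathcal O$,
\[\A r\le\frac Nr+\frac N\eta\le\frac{N\eta}y,\qquad\A\Big(\frac y\eta\log\frac{\eta^2}y\Big)\le-\frac\eta{8y}.\]
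Hence $\B_2=r+N_1(y/\eta)\log(\eta^2/y)$, with $N_1$ large, satisfies $\A\B_2\le-\eta/y\le-y^{-1/2}$. From $\Gamma\le1$ we get $|\phi-\phi(x_0,0)|\le|x-x_0|+2\sqrt y$, which is at most $N\B_2$ on $\partial\mathcal O$. By \eqref{Xcrude} and the maximum principle, $|\phi-\phi(x_0,0)|\le N\B_2$ in $\mathcal O$.

As $q(z_0)$ is large, $\Pi(z_0)\subset\mathcal O$, and so $\osc_{\Pi(z_0)}\phi\le N\rho\ell$. By \eqref{cacc}, with $c=0$, we get $[X\phi]\le N\ell$ at $z_0$. Since $|h||\phi_y|\le|X\phi|+N$ and $|h|\asymp s$, it follows that $[V_1]\le N\ell/s$. By \eqref{sq}, $\rho^2[\A_cV_1]\le N\rho/y=N/s$. Therefore \eqref{mean} gives $|V_1|\le N\ell/s$. The bound for $V_2$ now follows from \eqref{yy}.
\end{proof}

We next consider a sequence of operators $\A^\nu$ with the same $K,d,n$, together with arbitrary coefficients $c^\nu\ge0$. The index $\nu$ is mostly omitted. In Lemmas \ref{interp} and \ref{normal}, the relation $W=o(\alpha)$ means that
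\[\sup\{|W|/\alpha:\ y\le\lambda_\nu,\ q\le R\}\to0\quad\text{as }\nu\to\infty\]
for every $R<\infty$ and every sequence $\lambda_\nu\to0$. The relation $W=O(\alpha)$ means that these suprema are bounded. On such sets $\rho\asymp s\asymp\sqrt y$, with constants depending on $R$. Our weights $\alpha$ are powers of $y$ times constants depending on $\nu$, so both relations pass from $W$ to $|W|_\Pi$ and $[W]$.

\begin{lemma}\label{interp}
Suppose that smooth functions $W=W^\nu$ satisfy
\begin{gather*}
\osc_\Pi W=o(\alpha\sqrt y),\qquad\A W=o(\alpha/\sqrt y),\\
|W_x|+\sqrt y\,|W_y|+y[\A_cW_x]+y^{3/2}[\A_cW_y]=O(\alpha).
\end{gather*}
Then $XW=o(\alpha)$ and $\kappa W_y=o(\alpha/\sqrt y)$.
\end{lemma}

\begin{proof}
By \eqref{cacc}, $[XW]=o(\alpha)$ and $[XW_x]+\sqrt y\,[XW_y]=O(\alpha/\sqrt y)$. Apply the product rule to $X_kW=\sigma^{ik}W_{x^i}+h^kW_y$ and use $|h|=O(\sqrt y)$. This gives $[\A_cXW]=O(\alpha/y)$. Now \eqref{mean} yields $XW=o(\alpha)$, and then \eqref{cacc} yields $[XXW]=o(\alpha/\sqrt y)$.

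The coefficients of $\partial_y$ in the first order operators $X_kX_l-X_lX_k$ and $2\A-X_kX_k$ are $S^{lk}-S^{kl}$ and $2\beta-\tr S$. Hence
\[\kappa|W_y|\le N(|XXW|+|\A W|+|W_x|),\]
and $[\kappa W_y]=o(\alpha/\sqrt y)$. As $\kappa$ is Lipschitz, also $\kappa[W_y]=o(\alpha/\sqrt y)$. It remains to apply \eqref{mean} to $W_y$.
\end{proof}

Where $\kappa$ is small, we shall use the following fact about the Wiener process.

\begin{lemma}\label{model}
Let $p$ be a quadratic polynomial on $\R^n$ with $p(0)>0$ and $\Delta p\le-2$. Let $\tau_p$ be the exit time of $w_t$ from $\{p>0\}$, and put
\[M_p=\sup_{t<\tau_p}(p+|\nabla p|^2)^{-1/2}(w_t).\]
Then $E\tau_p<\infty$ and $EM_p^2<\infty$.
\end{lemma}

\begin{proof}
By It\^o's formula $E\tau_p\le p(0)$. If $p$ has no critical point, then $|\nabla p|$ is bounded away from zero. If $w_*$ is a critical point, then $|p-p(w_*)|\le\mathrm{const}\,|\nabla p|^2$. So $M_p$ is bounded unless $p(w_*)=0$.

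In the remaining case $p$ is a non-degenerate quadratic form in $\zeta$, the projection of $w-w_*$ on the range of the Hessian. This form takes both signs, so its rank $n_0$ is at least $2$. With $P=p+\ve|\zeta|^2$ we have
\[\Delta\big(P|\zeta|^{-4-\ve}\big)=|\zeta|^{-4-\ve}\big(\Delta p+2\ve n_0+(4+\ve)(2+\ve-n_0)P|\zeta|^{-2}\big),\]
which is negative in $\{p>0\}$ for small $\ve>0$. There $P|\zeta|^{-4-\ve}\ge\ve|\zeta|^{-2-\ve}$, and $|\zeta|\le\mathrm{const}\,|\nabla p|$. By the maximal inequality for nonnegative supermartingales, the probability that $M_p>t$ is at most $\mathrm{const}\,t^{-2-\ve}$.
\end{proof}

In the next two lemmas $v=v^\nu$ are normalized solutions with $\delta=\delta_\nu\to0$.

\begin{lemma}\label{normal}
We have $G=o(1)$. For $1\le j\le m$ and any $\lambda_\nu\to0$,
\begin{equation}\label{small}
\sup_{y\le\lambda_\nu}y^{j/2}|V_j|\to0.
\end{equation}
\end{lemma}

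\begin{proof}
If $m=2$, we first apply Lemma \ref{interp} to $W=v_y$ with $\alpha=y^{-1/2}$. The hypotheses hold by \eqref{sq} and because $|v_y|+|\A v_y|\le N\delta$. We get $Xv_y=o(y^{-1/2})$ and $\kappa V_2=o(1/y)$. By \eqref{system}, it follows that $\A\phi=o(y^{-1/2})$ for both values of $m$. In view of \eqref{sq} and \eqref{osc}, Lemma \ref{interp} now applies to $W=\phi$ with $\alpha=1$. Thus
\begin{equation}\label{horiz}
X\phi=o(1),\qquad G=o(1),\qquad\kappa V_j=o(y^{-j/2})\quad(1\le j\le m).
\end{equation}
We have $|h||\phi_y|\le|X\phi|+N|V_0|$ and, if $m=2$, $|h||V_2|\le|Xv_y|+N|V_1|$. Together with the first bound of Lemma \ref{layer}, this gives, for $R\ge1$ and $j\ge1$,
\begin{equation}\label{edge}
\limsup_{\nu\to\infty}\ \sup\{s^j|V_j|:\ q=R,\ y\le\lambda_\nu\}\le NR^{-1/2}.
\end{equation}

By Lemma \ref{layer}, $y^{j/2}|V_j|\le N\ell(1+q)^{-j/2}$, which is small for large $q$. So it suffices to prove that $V_j=o(y^{-j/2})$. We do this first for $j=m$ and then, if $m=2$, for $j=1$.

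Suppose it fails. Along a subsequence there are points $z_\nu$ with $y_\nu\to0$ and $q(z_\nu)$ bounded, at which $s_\nu^j|V_j|$ stays away from zero. Here $s_\nu=s(z_\nu)\to0$. By \eqref{horiz}, $\kappa(x_\nu)\to0$. We may assume that
\[\big(y_\nu/s_\nu^2,\ h(x_\nu)/s_\nu,\ S(x_\nu)\big)\to(y_*,h_*,S_*).\]
Then $y_*>0$, the matrix $S_*$ is symmetric, and $2\beta(x_\nu)\to\tr S_*\le-2$. Put
\[p(w)=y_*+h_*\cdot w+\tfrac12(S_*w,w).\]

Start \eqref{lift} at $z_\nu$. Let $\bar w_t$, $\bar h_t$, $\bar y_t$, $\bar s_t$ be the values of $w/s_\nu$, $h/s_\nu$, $y/s_\nu^2$, $s/s_\nu$ at time $s_\nu^2t$. Then $\bar w$ is a Wiener process, and
\[d\bar h=S\,d\bar w+s_\nu\A h\,dt,\qquad d\bar y=\bar h\cdot d\bar w+\beta\,dt.\]
On bounded intervals of the new time, the distance from $x$ to $x_\nu$ tends to zero in probability. Consequently
\begin{equation}\label{conv}
\sup_{t\le T}\big(|\bar h_t-\nabla p(\bar w_t)|+|\bar y_t-p(\bar w_t)|\big)\to0\quad\text{in probability}.
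\end{equation}

Fix $R>1+\sup_\nu q(z_\nu)$, $r\in(0,1)$ and $T$. Let $\gamma$ be the first time at which $q=R$, or $s=rs_\nu$, or $y=s_\nu$, or $t=Ts_\nu^2$. Until then the process stays in
\[A_\nu=\{q\le R,\ r^2s_\nu^2/(1+R)\le y\le s_\nu\}.\]
We claim that $s_\nu^j\,\G(I_{A_\nu}|\A_cV_j|)(z_\nu)\to0$. For $j=m$ this is clear from \eqref{system}. If $j=1$ and $m=2$, we already know that $V_2=o(1/y)$. Then $[XV_2]=o(y^{-3/2})$ by \eqref{cacc}, and $[\A_cV_1]=o(y^{-3/2})$ by \eqref{system} and \eqref{sq}. So $s_\nu^3[I_{A_\nu}\A_cV_1]\to0$ uniformly, and the first case of \eqref{sum} proves the claim.

By \eqref{ito} it remains to estimate $Es_\nu^j|V_j(z_\gamma)|$. Let $\bar\gamma=\gamma/s_\nu^2$. The quantity under the expectation is at most $N_R\bar s_{\bar\gamma}^{-j}\le N_Rr^{-j}$, because $\Gamma\le1$. Define $\tau_p$ and $M_p$ in terms of $\bar w$. By \eqref{conv}, outside an event whose probability tends to zero,
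\[\bar\gamma<\tau_p,\qquad1/\bar s_{\bar\gamma}\le2M_p,\qquad y_\gamma<s_\nu.\]
There, either $q(z_\gamma)=R$ and \eqref{edge} applies, or $M_p\ge1/(2r)$, or $\tau_p>T$. Therefore
\[\limsup_{\nu\to\infty}s_\nu^j|V_j(z_\nu)|\le NR^{-1/2}EM_p^j+N_RE\big[M_p^j;\ M_p\ge1/(2r)\text{ or }\tau_p>T\big].\]
Let $r\to0$ and $T\to\infty$, and then $R\to\infty$. By Lemma \ref{model} the right side tends to zero, which is a contradiction.
\end{proof}

For $V_0$ we cannot simply integrate $|G_y|$ in \eqref{flux}. It may be of order $1/y$, and $\G(1/y)$ is infinite when $h=0$. Instead we subtract from $V_0$ the $y$-derivative of a corrector.

\begin{lemma}\label{tangent}
If $y_\nu\to0$, then $V_0(z_\nu)\to0$.
\end{lemma}

\begin{proof}
Fix a component of $V_0$ and put $\lambda_\nu=\sqrt{y_\nu}$. We have $|G_y|\le N(|XV_1|+|V_2|)$. By Lemma \ref{normal}, \eqref{cacc} and \eqref{sq}, there are $\ve_\nu\to0$ such that, for $y\le4\lambda_\nu$,
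\begin{equation}\label{Gsmall}
[G_y]\le\ve_\nu sy^{-3/2},\qquad\text{and}\qquad|G|\le\ve_\nu\ \text{ where }q\le1.
\end{equation}
Take a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let
\[\chi=\chi_0\big(nq+n\|S\|^2\big)\,\chi_0\big(y/(2\lambda_\nu)\big).\]
By ellipticity $\chi$ vanishes near $y=0$, so $\chi\in C_b^\infty$. On $\supp\chi$ we have $q\le1$ and $|\tr S|\le1$, whence $\kappa\ge1$. Also $|\chi_x|\le N/\sqrt y$ and $|\chi_y|\le N/y$. By \eqref{flux} and \eqref{Gsmall},
\[|\chi G|\le\ve_\nu,\qquad[(\chi G)_x]\le N/\rho,\qquad[(\chi G)_y]\le N/y.\]

With $C$ from \eqref{bern}, let $U$ be the bounded solution of
\[\A_{c+C}U=-\chi G\ \text{ in }\HH,\qquad U(\cdot,0)=0.\]
Then $|U|\le\G|\chi G|\le\ve_\nu y$. Moreover,
\begin{equation}\label{Usmall}
(1+|c|_2)|U|\le N\delta.
\end{equation}
For $y\le1$ this follows from \eqref{osc} and $|G|\le N(|X\nabla^{m-1}v|+|v|_{m-1})$. For $y\ge1$ it then follows from the maximum principle.

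We show that $|\nabla U|_0\to0$. Let $\cM=1+|\nabla U|_0$. By \eqref{comm} and \eqref{Usmall},
\begin{align*}
|\A_{c+C}U_y|&\le|(\chi G)_y|+N\delta,\\
|\A_{c+C}U_x|&\le|(\chi G)_x|+N(|X\nabla U|+\cM).
\end{align*}
Hence \eqref{cacc} gives $[X\nabla U]\le N\cM/\rho$, and so $[\A_{c+C}U_x]\le N\cM/\rho$, for $y\le2$. Since $U_x=0$ on $y=0$, we can apply \eqref{ito} up to the exit from $\{0<y<1\}$ and use \eqref{sum}. We obtain
\[|U_x|\le N\cM\sqrt y\qquad(y\le1).\]
Also $\A U=(c+C)U-\chi G\to0$ uniformly. Thus Lemma \ref{interp} applies to $W=U$, with $\alpha=\cM\sqrt y$ and with $c+C$ in place of $c$. As $\kappa\ge1$ and $q\le1$ on $\supp\chi$, it shows that $\sup_{\supp\chi}|\nabla U|/\cM\to0$.

On $y=0$ we have $|\nabla U|\le\ve_\nu$. Off $\supp\chi$, \eqref{bern} and \eqref{Usmall} give $(\A-1)|\nabla U|^2\ge-N\delta^2$. By the maximum principle $|\nabla U|_0/\cM\to0$, that is, $|\nabla U|_0\to0$.

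Finally, because $\partial_y$ commutes with $\A$,
\[\A_c(V_0-U_y)=-\big((1-\chi)G\big)_y+\cR-c_yU-CU_y.\]
Apply \eqref{ito} at $z_\nu$, up to the exit from $\{0<y<\lambda_\nu\}$. In this strip the first term on the right vanishes off $\cE(1/2)$. By \eqref{Gsmall} and the third case of \eqref{sum}, it contributes at most $N\ve_\nu$. The other terms contribute at most $N\sqrt{y_\nu}$, by \eqref{flux} and \eqref{sum}. The function $V_0-U_y$ is bounded by $\delta+\ve_\nu$ on $y=0$. It is bounded by $N$ on $y=\lambda_\nu$, and this level is reached with probability at most $\sqrt{y_\nu}$. Hence $(V_0-U_y)(z_\nu)\to0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
By Lemmas \ref{normal} and \ref{tangent} there are $\lambda_1,\delta_1\in(0,1)$, depending only on $K,d,n$, such that every normalized solution with $\delta\le\delta_1$ has $\Gamma\le1/2$ for $y\le\lambda_1$. Otherwise we would get a sequence contradicting these lemmas. By homogeneity, every solution $v\in C_b^\infty$ of $\A_cv=0$, for any $c\ge0$, satisfies
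\begin{equation}\label{key}
\sup_{y\le\lambda_1}\Gamma\le\tfrac12\sup_\HH\Gamma+N\delta.
\end{equation}
Put $\lambda_0=\min(\lambda_1/4,1/(10C))$. Let $k\ge0$ vanish for $y\le\lambda_0$ and equal a constant $k_0\ge C+1/(4\lambda_0)$ for $y\ge2\lambda_0$. We fix $k_0$ below, and we take $c=c_0+k$.

We need one more barrier. For $0<\mu\le\lambda_0$, take a nondecreasing $C_b^\infty$ function $\B_3(y)$ with values in $[\mu,1]$ that equals $y+3\mu$ on $[-\mu,2\lambda_0]$ and is concave on $[-\mu,\infty)$. Take a nonnegative $k_-\in C_b^\infty(\R)$ that vanishes for $y\ge0$ and is large enough, depending on $\mu$, for $y\le-\mu$. Then
\begin{equation}\label{B3}
(\A+C-k-k_-)\B_3\le-1/2\quad\text{in }\R^{d+1}.
\end{equation}
Thus the maximum principle holds for this operator in the class of bounded functions, as one sees after dividing by $\B_3$.

\emph{The case $F=0$.} Let $J=|\nabla^mv|^2$. By \eqref{bern}, $(\A+C-k_0)J\ge-\delta^2$ for $y>2\lambda_0$. Given $t>0$, let $k_0\ge C+1+Kt+K^2t^2$. The maximum principle gives
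\[J\le N\lambda_0^{-m}e^{-t(y-2\lambda_0)}\sup_\HH\Gamma^2+\delta^2\qquad(y\ge2\lambda_0),\]
with $N$ independent of $t$ and $k_0$. We fix $t$, and then $k_0$, so that the bound in \eqref{key} holds also for $y\ge\lambda_1$. It follows that $\Gamma\le N\delta$ in $\HH$.

Next we check that $\delta\le N|g|_m$. For $m=1$ this is the bound $|v|\le|g|_0$. For $m=2$ we have $|v-g|\le\G|\A_cg|\le N|g|_2y$, so $|\nabla v|\le N|g|_2$ on $y=0$. By \eqref{bern} with $i=1$, and \eqref{B3} with $\mu=\lambda_0$, the same bound holds in $\HH$. Thus
\begin{equation}\label{homog}
|v|_{m-1}+\sup_\HH\Gamma\le N|g|_m.
\end{equation}
Lemma \ref{layer} now gives \eqref{halfa}.

\emph{The general case.} Let $v_0$ be the bounded solution of $(\A_c-k_-)v_0=-F$ in $\R^{d+1}$. By \eqref{B3} and \eqref{bern},
\[|v_0|\le2|F|_0,\qquad|\nabla^mv_0|^2\le2\B_3\big(|F|_m^2+N_\mu|v_0|_{m-1}^2\big).\]
We use the interpolation inequality $|v_0|_{m-1}\le\ve|\nabla^mv_0|_0+N_\ve|v_0|_0$, with $\ve$ small in terms of $\mu$. It gives
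\begin{equation}\label{v0}
|v_0|_{m-1}+|\nabla^mv_0(z)|\le N\sqrt{\B_3(y)}\,|F|_m+N_\mu|F|_0.
\end{equation}
The difference $v-v_0$ solves \eqref{halfeq} with $F=0$. Its boundary values have $C^m$ norm at most $|g|_m+N\sqrt\mu\,|F|_m+N_\mu|F|_0$. With $\mu=\lambda_0$, the first case and \eqref{v0} give \eqref{halfa}.

To get \eqref{halfb}, take $\mu=\lambda^3$. For $\lambda/2\le y\le2\lambda$ we have $\B_3\le5\lambda$ in \eqref{v0}. Applying \eqref{homog} to $v-v_0$ costs a factor $N\lambda^{-m/2}$ there, and $\lambda^{-m/2}\sqrt\mu\le\sqrt\lambda$.
\end{proof}

\section{Application to Derivative Estimates of Linear Degenerate Elliptic Equations}

We return to \eqref{pde}. Let $D$ be a bounded $C^4$ domain in $\Rd$. Let the $d\times d_1$ matrix $\sigma$, the vector $b$ and the function $c\ge0$ be of class $C^2(\Rd)$, and let $\psi\in C^4(\Rd)$. As in \cite{Z1}, we suppose that
\begin{equation}\label{psi}
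\psi>0\ \text{ and }\ L\psi\le-1\ \text{ in }D,\qquad\psi=0\ \text{ and }\ |\psi_x|\ge1\ \text{ on }\partial D.
\end{equation}
Only the values in $\bar D$ matter, so after a cut-off we may suppose that
\[|\sigma|_2+|b|_2+|c|_2+|\psi|_4\le K_0.\]
Put $D_\lambda=\{x\in D:\psi>\lambda\}$. From now on $s$ and $\ell$ are given by \eqref{weights}.

\begin{assumption}[interior condition of order $m$]\label{ic}
For each $\lambda>0$ there is $K_\lambda<\infty$ with the following property. For every $x\in D_\lambda$ and every unit vector $\xi$ there are numbers $r,M$ and a skew-symmetric $d_1\times d_1$ matrix $Q$, with $|r|+|M|+\|Q\|\le K_\lambda$, such that $\Sigma=\sigma_{(\xi)}+r\sigma+\sigma Q$ satisfies
\begin{equation}\label{icineq}
\tfrac m2\|\Sigma\|^2+\tfrac{m(m-2)}2|\Sigma^*\xi|^2+m\big(\xi,b_{(\xi)}+2rb\big)\le c+M(a\xi,\xi).
\end{equation}
\end{assumption}

For $m=2$, \eqref{icineq} is the inequality in Assumption 3.2 of \cite{Z1}, which therefore implies our condition of order $2$. Since $c\ge0$, the condition of order $2$ implies that of order $1$.

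\begin{theorem}\label{main}
Let \eqref{psi} hold, and let $u$ be given by \eqref{prob}.
\begin{enumerate}
\item Suppose that Assumption \ref{ic} holds with $m=1$ and $f,g\in C^{0,1}(\bar D)$. Then $u\in C^{0,1}_{loc}(D)\cap C(\bar D)$, and a.e.\ in $D$, for all $\xi\in\Rd$,
\begin{equation}\label{est1}
|u_{(\xi)}|\le N\Big(|\xi|+\frac\ell s|\psi_{(\xi)}|\Big)\big(|f|_{0,1,D}+|g|_{0,1,D}\big).
\end{equation}
\item Suppose that Assumption \ref{ic} holds with $m=2$ and $f,g\in C^{1,1}(\bar D)$. Then $u\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, and a.e.\ in $D$, for all $\xi\in\Rd$,
\begin{equation}\label{est2}
|u_{(\xi)(\xi)}|\le N\Big(|\xi|^2+\frac\ell s|\xi||\psi_{(\xi)}|+\frac\ell{s^2}\psi_{(\xi)}^2\Big)\big(|f|_{1,1,D}+|g|_{1,1,D}\big).
\end{equation}
Moreover, $u$ is the only function in $C^{1,1}_{loc}(D)\cap C(\bar D)$ that equals $g$ on $\partial D$ and satisfies the equation in \eqref{pde} almost everywhere.
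\end{enumerate}
The constant $N$ depends only on $K_0,d,d_1,D$ and on $K_\lambda$ for one value $\lambda=\lambda(K_0,d,d_1)$.
\end{theorem}

\begin{remark}
Since $\ell/s\le2\psi^{-1/2}$ and $\ell/s^2\le1/\psi$, the theorem contains \eqref{zhou}. If $a$ is non-degenerate along the normal, then $s$ is bounded away from zero, and all the weights are at most a constant times $1+|\log\psi|$.

Some interior condition is needed. In the unit disc take $L=\frac12\partial_{x^1}^2+5x^2\partial_{x^2}$, $c=g=0$ and $f=(x^2)^2$. Then \eqref{psi} holds with $\psi=1-|x|^2$, and $u(0,0)=0$. Starting at $(0,\ve)$, the coordinate $x^2$ reaches $1/2$ at time $T=\frac15\log\frac1{2\ve}$. The probability that $|x^1_t|<1/2$ until then is at least $e^{-\pi^2T/2}/N$. So $u(0,\ve)\ge\ve^{\pi^2/10}/N$, and $u$ is not locally Lipschitz. Uniformly elliptic approximations of this operator satisfy Assumption \ref{ic}, so the dependence of $N$ on $K_\lambda$ cannot be avoided either.
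\end{remark}

\begin{remark}[sharpness]\label{sharp}
The bounds for the normal, mixed and second normal derivatives in \eqref{est1} and \eqref{est2} are attained for all relative sizes of $\psi$ and $(a\psi_x,\psi_x)$.

Let $D$ be the unit disc, $\psi=2(1-|x|^2)$, and $x=e^{-y}(\cos\theta,\sin\theta)$. Let $\chi$ be a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For $0<\ve\le1$ put
\[L=\tfrac12\partial_\theta^2+\tfrac12(\partial_\theta-\ve\partial_y)^2-\partial_y+\tfrac12\chi^2(|x|)\Delta.\]
The fields $\partial_\theta$ and $\partial_y$ are linear in $x$, and $L\psi\le-1$. If $c$ is a large constant, \eqref{icineq} holds with $r=M=0$, $Q=0$. All constants are independent of $\ve$. For $0<y<1/10$ we have $\psi\asymp y$, $s^2\asymp y+\ve^2$ and $\ell\asymp\log(2+\ve^2/y)$.

For an integer $k\ge1$, the function $e^{ik\theta-\mu_ky}$ solves $Lu=cu$ in $|x|>3/4$, where
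\[\mu_k=\frac{2(k^2+c)}{1+i\ve k+\sqrt{1+2i\ve k+\ve^2k^2+2c\ve^2}}.\]
We have $\operatorname{Re}\mu_k\asymp|\mu_k|\asymp k^2/(1+\ve k)$, and $\ve^2\mu_k=(1-i)\ve k+O(1)$ for $\ve k\ge1$. Take a finite sum of these solutions with coefficients bounded by $1$. Multiply it by a smooth radial function that vanishes for $|x|\le3/4$ and equals $1$ for $|x|\ge7/8$. The result solves \eqref{pde} with $|f|_2\le N$.

Fix $y<1/10$ and a large constant $A$. If $y\ge\ve^2/A$, take $k=\lceil y^{-1/2}\rceil$ and $g=k^{-m}e^{ik\theta}$. Then $|g|_m\le N$ and $|\partial_\theta^{m-j}\partial_y^ju|\asymp y^{-j/2}\asymp\ell s^{-j}$, and we pass to the real or imaginary part.

If $y<\ve^2/A$, take $g(\theta)$ with mean zero and
\[g^{(m)}(\theta)=\sum_{1/\ve\le k\le\ve/y}\frac{\sin k\theta}k.\]
These sums are uniformly bounded. In this range of $k$,
\[\mu_k^je^{-\mu_ky}=\big((1-i)k/\ve\big)^j\big(1+O(1/(\ve k)+ky/\ve)\big),\qquad j=1,2.\]
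Therefore, at $\theta=0$,
\[\partial_\theta^{m-1}u_y=\ve^{-1}\big(\log(\ve^2/y)+O(1)\big)\asymp\ell/s,\]
and, if $m=2$, also $u_{yy}=2\ve^{-2}\big(\log(\ve^2/y)+O(1)\big)\asymp\ell/s^2$.
\end{remark}

\begin{remark}[Bellman equations]\label{bellman}
In contrast with Theorem \ref{main}, non-degeneracy along the normal cannot be dropped from Theorem 2.1(1) of \cite{Z2}.

Let $D$ be the unit ball of $\R^3$, with cylindrical coordinates $(\varrho,\theta,x^3)$, and let $\psi=2(1-|x|^2)$. With $\chi$ as above and controls $\alpha\in[-1,1]$, put
\[L^\alpha=\tfrac12(\partial_\theta+\alpha x^3\varrho\partial_\varrho)^2+\varrho\partial_\varrho+\tfrac12\chi^2(\varrho)\Delta.\]
The coefficients are smooth, $L^\alpha\psi\le-1$, and the interior condition holds for a large constant $c$. Let $f=0$. Let $g$ be Lipschitz, and equal for $\varrho\ge1/2$ to a function $g(\theta)$ whose derivative is a weak-$*$ limit of $\operatorname{Im}\prod_{j\le J}(1+ij^{-1}\cos4^j\theta)$. These products are uniformly bounded, $g'$ has mean zero, and its coefficient of $\cos4^j\theta$ is $1/j$. We claim that the value function $u=\sup_\alpha Ee^{-c\tau}g(x_\tau)$ is not locally Lipschitz.

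In the region $\varrho>3/4$ the coordinate $x^3=\ve$ is constant along paths. With $y=\frac12\log(1-\ve^2)-\log\varrho$, we have $d\theta=dw$ and $dy=-\ve\alpha\,dw-dt$. The control $\alpha=0$ has the payoff $u^0(\theta,y)=e^{-cy}Eg(\theta+w_y)$, and $u=u^0$ when $\ve=0$. Fix $y_0=1/10$ and $T<y_0$. Use $\alpha_t=-\operatorname{sign}u^0_{\theta y}(\theta+w_t,y_0-t)$ until time $T$, and $\alpha=0$ afterwards. The event $\ve\sup_{t\le T}|\int_0^t\alpha\,dw|>(y_0-T)/2$ has probability $O(\ve^2)$. Also $e^{-ct}u^0_y(\theta+w_t,y_0-t)$ is a martingale on $[0,T]$. By Taylor's formula and It\^o's isometry,
\begin{align*}
\liminf_{\ve\downarrow0}\frac{u(\theta,y_0,\ve)-u(\theta,y_0,0)}\ve
&\ge-e^{-cT}E\Big[u^0_y(\theta+w_T,y_0-T)\int_0^T\alpha\,dw\Big]\\
&=E\int_0^Te^{-ct}|u^0_{\theta y}(\theta+w_t,y_0-t)|dt.
\end{align*}
For $t\ge y_0/2$ the density of $w_t$ modulo $2\pi$ is bounded below. For $16^{-j}\le y\le2\cdot16^{-j}$, the Fourier coefficient at $4^j$ shows that $\int|u^0_{\theta y}|d\theta\ge16^j/(Nj)$. Since $\sum1/j=\infty$, the right side tends to infinity as $T\uparrow y_0$. This proves the claim.
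\end{remark}

The proof of Theorem \ref{main} begins with a reduction to smooth non-degenerate problems.

\begin{remark}\label{reduction}
Replace $\psi$ by $4\psi$, which changes $s$ and $\ell$ by bounded factors. Extend $f$ and $g$ to $\Rd$ with comparable norms. Mollify $\sigma,b,c,f,g$ at scale $\ve$, and attach the columns of $\ve I$ to $\sigma$. For small $\ve$ the new operator satisfies $L\psi\le-2$ in $D$, and the new solution $u^\ve$ belongs to $C^\infty(D)\cap C^2(\bar D)$. Border $Q$ by zeros. Then \eqref{icineq} holds in $D_\lambda$ with an additional term $\eta$ on the right, where $\eta\to0$ as $\ve\to0$ for fixed $\lambda$.

We have $u^\ve\to u$ pointwise. Indeed, the processes converge in probability, uniformly on bounded time intervals, and $P(\tau^\ve>T)\le\psi(x)/T$. At time $\tau\wedge\tau^\ve$ one of the two processes is on the boundary. The strong Markov property and the bound $E\tau\le\psi$ therefore give
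\[P(|\tau-\tau^\ve|>t)\le E\big[1\wedge\big(Nt^{-1}|x_{\tau\wedge\tau^\ve}-x^\ve_{\tau\wedge\tau^\ve}|\big)\big]\to0.\]
The part of the integral in \eqref{prob} after time $T$ contributes at most $N|f|_0P(\tau>T)$, and similarly for $u^\ve$. So we can pass to the limit in \eqref{prob}. The same argument applies to the probabilistic solution of \eqref{halfeq}, with $y$ in place of $\psi$, since by \eqref{B3} the expected discounted lifetime is at most $2$.

The weights \eqref{weights} converge locally uniformly in $D$. It is thus enough to prove \eqref{est1}, \eqref{est2} and, in case (2), a bound for $|u^\ve|_{1,D}$, uniformly for small $\ve$. Continuity of $u$ at $\partial D$ follows from $|u-g|\le N\sqrt\psi\,(|f|_{0,D}+|g|_{0,1,D})$, a consequence of $E\tau\le\psi$.
\end{remark}

In the next lemma and in the proof of the estimates we work with the regularized problem and omit $\ve$. The lemma is a maximum principle version of the interior quasiderivative estimates of Krylov \cite{K88} and Zhou \cite{Z1}. The parameters $r$, $Q$, $M$ correspond to their time change, rotation of the Wiener process, and change of measure. Constants $N_\lambda$ may now depend on $K_\lambda$.

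\begin{lemma}\label{interior}
Let Assumption \ref{ic} hold, and let $\ve$ be small enough, depending on $\lambda$. Then
\[\sup_{D_\lambda}|\nabla^mu|\le N\sup_{\partial D_\lambda}|\nabla^mu|+N_\lambda\big(|f|_m+|u|_{m-1,D_\lambda}\big),\]
where $N$ depends only on $d$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $|f|_m+|u|_{m-1,D_\lambda}\le1$. Given $x\in D_\lambda$ and $|\xi|=1$, take $r,M,Q$ from Assumption \ref{ic}. For functions $W(x,\xi)$ define, at this point,
\begin{align*}
\LL W={}&LW+\sigma^{ik}\Sigma^{jk}W_{x^i\xi^j}+\tfrac12\Sigma^{ik}\Sigma^{jk}W_{\xi^i\xi^j}\\
&+\big(b_{(\xi)}+2rb-\tfrac Mma\xi,\ W_\xi\big).
\end{align*}
The matrix of second order coefficients of $\LL$ is nonnegative. Inequality \eqref{icineq} says that $(\LL-c)|\xi|^m\le\eta$, with $\eta$ from Remark \ref{reduction}.

Let $\varphi(t)=2-e^{-At}$ and $\B=\varphi(\psi)|\xi|^m$, so that $1\le\B\le2$ for $|\xi|=1$. With $h=\sigma^*\psi_x$,
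\[(\LL-c)\B\le2\eta+\varphi'(\psi)\big(-1-\tfrac A2|h|^2+N_\lambda|h|\big).\]
Choose $A$ large, depending on $\lambda$, and then $\eta$ small. We get $(\LL-c)\B\le-1/N_\lambda$.

Let $W=u_{(\xi)}$ if $m=1$ and $W=u_{(\xi)(\xi)}$ if $m=2$. Put $Y=|\sigma^*\nabla(\nabla^{m-1}u)|$. The terms with $Q$ and derivatives of order $m+1$ vanish by skew-symmetry. The columns of $\Sigma-\sigma_{(\xi)}$, and the vector $a\xi$, are combinations of the columns of $\sigma$ with coefficients bounded by $N_\lambda$. Hence
\begin{align*}
|\LL W-(Lu)_{(\xi)}-2rLu|&\le N_\lambda Y&&(m=1),\\
|\LL W-(Lu)_{(\xi)(\xi)}-4r(Lu)_{(\xi)}|&\le N_\lambda(Y+1)&&(m=2).
\end{align*}
Since $Lu=cu-f$, it follows that $|(\LL-c)W|\le N_\lambda(Y+1)$. Also
\[(\LL-c)\big(|\xi|^m|\nabla^{m-1}u|^2\big)\ge\tfrac14Y^2-N_\lambda.\]
Thus $J=\pm W+|\xi|^m|\nabla^{m-1}u|^2$ satisfies $(\LL-c)J\ge-N_\lambda$.

Let $t$ be the maximum of $J/\B$ over $x\in\bar D_\lambda$, $|\xi|=1$. Suppose that $t>0$ and that it is attained with $x\in D_\lambda$. By homogeneity in $\xi$, the function $J-t\B$ has a local maximum equal to zero at this point. Then $0\ge(\LL-c)(J-t\B)\ge-N_\lambda+t/N_\lambda$, so $t\le N_\lambda$. Otherwise $t\le1+\sup_{\partial D_\lambda}|\nabla^mu|$. Since $\pm W\le2\max(t,0)$ for $|\xi|=1$, the lemma follows.
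\end{proof}

\begin{proof}[Proof of \eqref{est1} and \eqref{est2}]
We treat $m=1$ first and then $m=2$. We may assume that $|f|_m+|g|_m\le1$, so that $|u|_{0,D}\le N$. Take a smooth function $\Theta\le-1$ with $\Theta(t)=t$ for $t\le-2$, and put
\[h=\sigma^*\psi_x,\qquad\beta=\Theta(L\psi).\]
The $C^2$ norms of the coefficients are bounded by some $K=K(K_0,d,d_1)$. Let $k$ and $\lambda_0$ be given by Theorem \ref{half}, with $n=d_1+2d+1$. Put $F=f+k(\psi)u$, where the second term has compact support in $D$ and is extended by zero. Then $Lu-(c+k(\psi))u+F=0$ in $D$.

If \eqref{lift} starts at $(x,\psi(x))$ with $x\in D$, then $y_t=\psi(x_t)$ until $x_t$ leaves $D$. Hence
\[u(x)=v(x,\psi(x)),\]
where $v$ is the probabilistic solution of \eqref{halfeq} with $c_0=c$. Mollify $h,\beta,F$, and add to \eqref{lift} a small multiple of an independent $(d+1)$-dimensional Wiener process. Theorem \ref{half} applies to the resulting solutions $\tilde v$. By Remark \ref{reduction}, the functions $\tilde u(x)=\tilde v(x,\psi(x))$ converge to $u$ pointwise. We have
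\begin{align*}
\tilde u_{(\xi)}&=\tilde v_{(\xi)}+\psi_{(\xi)}\tilde v_y,\\
\tilde u_{(\xi)(\xi)}&=\tilde v_{(\xi)(\xi)}+2\psi_{(\xi)}\tilde v_{y(\xi)}+\psi_{(\xi)}^2\tilde v_{yy}+\psi_{(\xi)(\xi)}\tilde v_y.
\end{align*}
Note that $|h|^2=2(a\psi_x,\psi_x)$ and $s\le N$ in $D$. In the limit, \eqref{halfa} gives \eqref{est1} or \eqref{est2} with the last factor replaced by $1+|F|_m$. It also gives $|u|_{m-1,D}\le N(1+|F|_m)$. It remains to show that $|F|_m\le N$.

Let $\lambda<\lambda_0$. By \eqref{halfb},
\[\sup_{\partial D_\lambda}|\nabla^mu|\le N\sqrt\lambda\,|F|_m+N_\lambda.\]
We know that $|u|_{m-1,D_\lambda}\le N_\lambda$; for $m=2$ this is the case $m=1$, already proved. Since $k(\psi)u$ is supported in $D_\lambda$, Lemma \ref{interior} yields
\[|F|_m\le N\sup_{D_\lambda}|\nabla^mu|+N_\lambda\le N_1\sqrt\lambda\,|F|_m+N_\lambda,\]
where $N_1$ depends only on $K_0,d,d_1$. We choose $\lambda$ with $N_1\sqrt\lambda\le1/2$, and the estimates follow.
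\end{proof}

\begin{proof}[Proof of existence and uniqueness]
In case (2) the functions $u^\ve$ are bounded in $C^2$ on compact subsets of $D$. Their second derivatives converge weakly-$*$ there to those of $u$, so $u$ satisfies the equation almost everywhere.

Let $W$ be the difference of two solutions in $C^{1,1}_{loc}(D)\cap C(\bar D)$, and let $W^\ve$ be its mollification. The coefficients are continuous and the derivatives of $W$ up to order two are locally bounded. Hence $(L-c)W^\ve\to0$ locally uniformly. Suppose that $W-\eta\psi$ has a positive maximum for some $\eta>0$. Then for small $\ve$ the function $W^\ve-\eta\psi$ has a positive local maximum in a fixed compact subset of $D$. At that point
\[0\ge(L-c)(W^\ve-\eta\psi)\ge(L-c)W^\ve+\eta,\]
which is impossible for small $\ve$. Therefore $W\le0$, and by symmetry $W=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} F.~Baudoin and N.~Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. \textbf{19} (2017), 151--219.

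\bibitem{DTW} J.~Dai, S.~Tang and B.~Wu, \emph{Interior gradient and Hessian estimates for the Dirichlet problem of semi-linear degenerate elliptic systems: a probabilistic approach}, arXiv:1807.11769.

\bibitem{KN} J.~J.~Kohn and L.~Nirenberg, \emph{Degenerate elliptic-parabolic equations of second order}, Comm. Pure Appl. Math. \textbf{20} (1967), 797--872.

\bibitem{K88} N.~V.~Krylov, \emph{On moment estimates for quasiderivative of solutions of stochastic equations with respect to the initial data, and their applications}, Mat. Sb. \textbf{136} (1988), 510--529.

\bibitem{K89} N.~V.~Krylov, \emph{Smoothness of the value function for a controlled diffusion process in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 66--96.

\bibitem{K92} N.~V.~Krylov, \emph{On the first quasiderivatives of solutions of It\^o stochastic equations}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 377--403.

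\bibitem{K04a} N.~V.~Krylov, \emph{Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes}, Electron. J. Probab. \textbf{9} (2004), 615--633.

\bibitem{K04b} N.~V.~Krylov, \emph{Probabilistic methods of investigating interior smoothness of harmonic functions associated with degenerate elliptic operators}, Scuola Normale Superiore, Pisa, 2004.

\bibitem{OR} O.~A.~Oleinik and E.~V.~Radkevich, \emph{Second order equations with nonnegative characteristic form}, Plenum Press, New York, 1973.

\bibitem{Z1} W.~Zhou, \emph{Quasiderivative method for derivative estimates of solutions to degenerate elliptic equations}, arXiv:1112.5689.

\bibitem{Z2} W.~Zhou, \emph{A probabilistic approach to interior regularity of fully nonlinear degenerate elliptic equations in smooth domains}, arXiv:1112.5692.

\bibitem{Z3} W.~Zhou, \emph{Interior regularity of fully nonlinear degenerate elliptic equations, I: Bellman equations with constant coefficients}, arXiv:1302.7062.

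\end{thebibliography}

\end{document}
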